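# Exact mean number of critical percolation clusters on strips with free boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean number of clusters of critical bond percolation on square, triangular and honeycomb strips of *any finite width* with free boundaries. It is given by a logarithmic derivative of a symplectic character, which reduces to a ratio of Hankel determinants. We also prove a large width expansion with explicit surface and universal terms.

## 1 Introduction

The mean number of clusters per site plays the role of the free energy in percolation. For critical bond percolation in the plane it follows from the Bethe Ansatz solutions of Temperley and Lieb [1] and of Baxter, Temperley and Ashley [2]. Their integrals were reduced to algebraic numbers by Ziff, Finch and Adamchik [3].

In a finite geometry there are corrections to these values. A free boundary produces a surface term, related to the Potts surface free energy which Owczarek and Baxter obtained for the square lattice by Bethe Ansatz [4]. Conformal field theory predicts that the next correction is universal, see Kleban and Ziff [5].

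Exact results at finite width were obtained by Chang and Shrock [6, 7]. Their method works for any bond probability, but treats one width at a time at an exponentially growing cost. At the critical point, Povolotsky solved the square lattice on cylinders of arbitrary circumference using the T–Q equation [8, 9], see also [10]. The problem for strips of arbitrary width is recorded as open in [9], even for the square and triangular lattices.

We solve this problem at the critical point, for free boundaries and all three lattices. The exact formulas are (5.5) and (5.7), and their expansions are (5.10).

We rely on the polynomial solution of the boundary $q$-Knizhnik–Zamolodchikov ($q$KZ) equation and its sum rule, due to Di Francesco and Zinn-Justin [11, 12, 13]. When the loop weight differs from 1, this solution is no longer an eigenvector: the transfer matrix shifts one of its arguments. Our observation is that this shift, taken to first order, counts the clusters. Logarithmic derivatives of symplectic characters appeared earlier for a different observable, the boundary-to-boundary current [14].

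## 2 Strips and the Temperley–Lieb algebra

**Definition 1.** A strip of width $L$ has vertex set $\{1,\dots,L\}\times\mathbb Z$ and *longitudinal* edges $(i,n)\sim(i,n+1)$. Its *transverse* edges are

- square: $(i,n)\sim(i+1,n)$;
- triangular: $(i,n)\sim(i+1,n)$ and $(i,n+1)\sim(i+1,n)$;
- honeycomb: $(i,2n+1)\sim(i+1,2n)$.

Edges are open independently, with the critical probabilities $1/2$, $p$ and $1-p$ respectively. Throughout the paper
$$p=2\sin(\pi/18).$$

A period of the strip contains $L$ vertices, or $2L$ for the honeycomb lattice. We write $K_L$ for the limit as $M\to\infty$ of the expected number of clusters in $M$ consecutive periods, divided by $M$. Isolated vertices count as clusters.

### 2.1 Action on link patterns

**Definition 2.** Put $N=2L$. A *link pattern* is a non-crossing perfect matching of $1,\dots,N$.

The Temperley–Lieb generator $e_i$ links $i$ to $i+1$, and links their former partners to each other. If $i$ and $i+1$ were already linked, it closes a loop and multiplies the pattern by the loop weight $\beta$.

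We recall how this describes percolation. Build the strip edge by edge, and record which of the $L$ most recent vertices, one in each row, are connected. This is a non-crossing partition. We encode a block $\{i_1<\dots<i_r\}$ by the links
$$(2i_1,2i_2-1),\ \dots,\ (2i_{r-1},2i_r-1),\qquad(2i_1-1,2i_r).$$
New edges then act as follows.

i. A closed longitudinal edge in row $i$ acts as $e_{2i-1}$. It closes a loop precisely when a cluster is completed.

ii. An open transverse edge between rows $i$ and $i+1$ acts as $e_{2i}$. It closes a loop precisely when its ends were already connected, so that it creates an independent cycle.

iii. Open longitudinal edges and closed transverse edges act as the identity.

## 3 Transfer matrix

### 3.1 Baxterisation

Write $\beta=2\cos\lambda$ and $\delta=3\lambda-\pi$, and define
$$\check R_i(u)=\frac{\sin(\lambda-u)+\sin(u)\,e_i}{\sin(\lambda+u)}.\tag{3.1}$$
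At $\lambda=\pi/3$ we have $\beta=1$, $\delta=0$ and
$$\check R_i(u)=1-b(u)+b(u)e_i,\qquad b(u)=\frac{\sin u}{\sin(u+\pi/3)}.\tag{3.2}$$
For odd $i$ this adds a longitudinal edge, closed with probability $b(u)$. For even $i$ it adds a transverse edge, open with probability $b(u)$. Note that
$$b(0)=0,\qquad b(\pi/6)=\tfrac12,\qquad b(\pi/9)=p,\qquad b(2\pi/9)=1-p.$$

As our transfer matrix we take
$$S_\lambda(z)=\check R_1(z_1+z_2-\delta)\cdots\check R_{N-1}(z_1+z_N-\delta)\;\check R_{N-1}(z_1-z_N)\cdots\check R_1(z_1-z_2).\tag{3.3}$$
We assume $0<z_1<\pi/6$ and $|z_j|\le z_1$. Then $S=S_{\pi/3}(z)$ is stochastic, and adds one period of an inhomogeneous strip.

Reading (3.3) from right to left and dropping the factors $\check R_i(0)=1$, we recover Definition 1 for the values below. The last column counts the vanishing $z_j$.

| lattice | $z_1$ | $z_j$, $j$ even | $z_j$, $j\ge3$ odd | $m$ |
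|---|---|---|---|---|
| square | $\pi/12$ | $-z_1$ | $z_1$ | $0$ |
| triangular | $\pi/9$ | $-z_1$ | $0$ | $L-1$ |
| honeycomb | $\pi/9$ | $0$ | $-z_1$ | $L$ |

### 3.2 Loops and clusters

With positive probability, a period has no open transverse edge and has a closed longitudinal edge in every row. This sends every state to the partition into singletons. Hence $S$ has a unique fixed vector with component sum 1, and the Markov chain converges to it.

In this stationary state, let $K$, $C$ and $\ell$ be the mean numbers of clusters completed, cycles created and loops closed in one period. At most $L$ clusters are incomplete at any time, so $K=K_L$ for the three lattices.

Let $B_{\rm lo}$ and $B_{\rm tr}$ be the sums of $b(u)$ over the longitudinal and transverse factors of $S$. Items i and ii give the first relation below, and Euler's formula gives the second:
$$K+C=\ell,\qquad K-C=B_{\rm lo}-B_{\rm tr}.\tag{3.4}$$
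Indeed, each longitudinal edge comes with one new vertex, so $B_{\rm lo}-B_{\rm tr}$ is the mean number of vertices minus open edges. It remains to find $\ell$.

## 4 The $q$-Knizhnik–Zamolodchikov equation

We use two published results. Let $\langle1|$ be the covector that equals 1 on every link pattern.

**(a)** [12, 13] There is a vector $|\Psi_\lambda(z)\rangle$, whose components are trigonometric polynomials in $z$ with coefficients analytic in $\lambda$ near $\pi/3$, such that
$$\begin{aligned}
\check R_i(z_i-z_{i+1})|\Psi_\lambda(\dots,z_i,z_{i+1},\dots)\rangle&=|\Psi_\lambda(\dots,z_{i+1},z_i,\dots)\rangle,\\
|\Psi_\lambda(-z_1,z_2,\dots)\rangle&=|\Psi_\lambda(z_1,z_2,\dots)\rangle,\\
|\Psi_\lambda(\dots,z_{N-1},\delta-z_N)\rangle&=|\Psi_\lambda(\dots,z_{N-1},z_N)\rangle.
\end{aligned}\tag{4.1}$$
Its component on the fully nested pattern is
$$\prod_{i<j\le L}\sin(\lambda+z_i-z_j)\sin(\lambda-z_i-z_j)\prod_{L<i<j}\sin(\lambda+z_i-z_j)\sin(\lambda+z_i+z_j-\delta).$$
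In the variables $q=-e^{\mathrm i\lambda}$ and $e^{2\mathrm iz_j}$, this is the minimal polynomial solution with shift $q^6$, divided by a monomial.

**(b)** [11] The sum $Z=\langle1|\Psi_{\pi/3}\rangle$ is a nonzero constant times
$$\chi_N(z)=\frac{\det[\sin(2m_kz_j)]_{j,k=1}^N}{\det[\sin(2kz_j)]_{j,k=1}^N},\qquad(m_1,m_2,\dots)=(1,2,4,5,7,8,\dots).\tag{4.2}$$
This is the symplectic character of the partition $(L-1,L-1,\dots,1,1,0,0)$. Formula (5.2) below shows that it does not vanish in our range of $z$.

### 4.1 Derivative in the loop weight

Apply (3.3) to $|\Psi_\lambda\rangle$ and use (4.1). The first $N-1$ factors carry $z_1$ to the last position, where it can be replaced by $\delta-z_1$. The remaining factors carry it back to the first position, where its sign can be changed. Thus
$$S_\lambda(z)|\Psi_\lambda(z)\rangle=|\Psi_\lambda(z_1-\delta,z_2,\dots,z_N)\rangle.\tag{4.3}$$
In particular, $|\Psi_{\pi/3}\rangle/Z$ is the stationary state of Section 3.2.

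The two weights in (3.1) have sum
$$r_\lambda(u)=\frac{\sin(\lambda-u)+\sin u}{\sin(\lambda+u)}.$$
At $\lambda=\pi/3$ we have
$$r_\lambda(u)=1,\qquad\partial_ur_\lambda(u)=0,\qquad\partial_\lambda r_\lambda(u)=\sqrt3\,b(u),\qquad\partial_\lambda\beta=-\sqrt3.$$

Now expand $\langle1|S_\lambda|\alpha\rangle$, for a link pattern $\alpha$, over the choices of $1$ or $e_i$ in each factor. Extract the product of all the $r_\lambda(u)$. What remains is a weighted sum of $\beta^{\#\text{loops}}$, with weights that add up to 1 for every $\lambda$. The derivatives of these weights therefore cancel at $\beta=1$, and
$$\partial_\lambda\langle1|S_\lambda|\alpha\rangle\big|_{\lambda=\pi/3}=\sqrt3\,(B_{\rm lo}+B_{\rm tr}-\ell_\alpha).\tag{4.4}$$
Here $\ell_\alpha$ is the mean number of loops closed in one period starting from $\alpha$.

We apply $\langle1|$ to (4.3) and differentiate at $\lambda=\pi/3$. Since $\langle1|S=\langle1|$, the unknown term $\langle1|\partial_\lambda\Psi_\lambda\rangle$ occurs on both sides and drops out. This leaves
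$$\sqrt3\,(B_{\rm lo}+B_{\rm tr}-\ell)\,Z=-3\,\partial_{z_1}Z.$$
Together with (3.4) and (b), we have proved
$$\boxed{K=\sum_{j\ {\rm even}}\big[b(z_1-z_j)+b(z_1+z_j)\big]+\frac{\sqrt3}{2}\,\frac{\partial}{\partial z_1}\log\chi_N(z).}\tag{4.5}$$

### 4.2 Example $L=2$

Here $\chi_4=3+4\sum_{i<j}\cos2z_i\cos2z_j$. At the square lattice values, $\chi_4=21$ and $\partial_{z_1}\chi_4=-6\sqrt3$. Hence (4.5) gives $K_2=1-9/21=4/7$.

This can be checked directly on the ladder. A rung closes a cycle precisely when it is open and both rails are open back to the previous open rung. So $C=\frac1{16}\sum_{k\ge0}8^{-k}=\frac1{14}$, and Euler's formula gives $K_2=2-\frac32+\frac1{14}=\frac47$.

## 5 Solution for general width

### 5.1 Integral representation

Put $x_j=\cos6z_j$ and
$$\rho(t)=\frac{\sqrt3}{2\pi}\sinh\!\big(\tfrac13\operatorname{arccosh}t\big),\qquad t\ge1.\tag{5.1}$$
In Appendix A we prove that, up to a nonzero constant,
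$$\chi_N\propto\prod_{i<j}\prod_\pm\big(1+2\cos2(z_i\pm z_j)\big)\int_{[1,\infty)^L}\prod_{i<k}(t_i-t_k)^2\prod_{i=1}^L\frac{\rho(t_i)\,dt_i}{\prod_{j=1}^N(t_i+x_j)}.\tag{5.2}$$
Let $\mathbb E$ denote expectation with respect to the normalised integrand, and set
$$X=\mathbb E\sum_{i=1}^L\frac1{t_i+x_1},\qquad\gamma(u)=\frac{2\sqrt3\sin2u}{1+2\cos2u}.$$
Then (4.5) becomes
$$K=\sum_{j\ {\rm even}}\sum_\pm b(z_1\pm z_j)-\sum_{j=2}^N\sum_\pm\gamma(z_1\pm z_j)+3\sqrt3\,\sin(6z_1)\,X.\tag{5.3}$$

### 5.2 Determinants

For the three lattices, $m$ of the $x_j$ equal 1 and the others equal $x_1$. We have $x_1=0$ for the square lattice and $x_1=-1/2$ for the other two. Passing to the variables $1/(t_i+x_1)$ and applying Andréief's identity gives
$$X=\frac{H'_L(\mu)}{H_L(\mu)},\qquad\mu_k=\int_1^\infty\frac{(t+x_1)^{m-k-2}}{(t+1)^m}\,\rho(t)\,dt.\tag{5.4}$$
Here $H_L(\mu)=\det[\mu_{i+j}]_{i,j=0}^{L-1}$, and $H'_L(\mu)$ is the same determinant with the indices in its last column raised by one. Each $\mu_k$ is a sum of at most two residues, by (A.1).

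The values of $\gamma$ that occur are
$$\gamma(0)=0,\qquad\gamma(\pi/6)=\tfrac32,\qquad\gamma(\pi/9)=\tfrac1p-2,\qquad\gamma(2\pi/9)=\tfrac1p-p.$$
Substituting the table of Section 3.1 in (5.3), we obtain for every $L\ge1$
$$\boxed{\begin{aligned}
K_L^{\rm sq}&=-\tfrac52L+\tfrac32+3\sqrt3\,X,\\
K_L^{\rm tri}&=\big(5-\tfrac3p\big)L+\tfrac2p-4+\tfrac92X,\\
K_L^{\rm hc}&=\big(4+3p-\tfrac3p\big)L+\tfrac1p-p+\tfrac92X,
\end{aligned}}\tag{5.5}$$
where $X$ is given by (5.4) with $m=0$, $L-1$ and $L$ respectively.

For the square lattice the moments are products. We show in Appendix A that $6(6\sqrt3)^k\mu_k=a_k$, where
$$a_k=\frac{2^k\,(3k)!!}{(k+1)!\;k!!}=1,\ 3,\ 16,\ 105,\ 768,\ 6006,\ \dots\tag{5.6}$$
Therefore
$$\boxed{K_L^{\rm sq}=\frac12\left(\frac{H'_L(a)}{H_L(a)}-5L+3\right).}\tag{5.7}$$
For $L=1,2,3,4$ the cluster numbers per site are
$$\frac{K_L^{\rm sq}}{L}=\frac12,\quad\frac27,\quad\frac{147}{670},\quad\frac{27229}{145196},$$
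in agreement with [6].

### 5.3 Large width

Put $s_j=\cos3z_j$. In Appendix B we prove that, for each of the three lattices,
$$X=\frac1{4s_1}\left(\sum_{j=1}^N\frac1{s_1+s_j}-\frac{P(s_1)}{2s_1}+\frac5{72\sum_js_j}\right)+o(1/L).\tag{5.8}$$
The function $P$ is defined in (B.2). By Appendix C, the values we need are
$$P(1/\sqrt2)=\frac4{\sqrt3}-\sqrt2,\qquad P(1/2)=\frac49\Big(\frac2p-2p-3\Big).\tag{5.9}$$
Inserting these in (5.5) gives
$$\boxed{\begin{aligned}
K_L^{\rm sq}&=\frac{3\sqrt3-5}{2}\,L+\frac{3\sqrt6-6}{4}+\frac{5\sqrt3}{96L}+o(1/L),\\
K_L^{\rm tri}&=\Big(\frac{35}4-\frac3p\Big)L+2p-\frac14+\frac5{48L}+o(1/L),\\
K_L^{\rm hc}&=\Big(\frac{31}4+3p-\frac3p\Big)L+3+p-\frac1p+\frac5{48L}+o(1/L).
\end{aligned}}\tag{5.10}$$
The leading terms recover the planar densities [3]. In the regular embeddings, the ratio of width to period is asymptotically $L$ for the square lattice and $\sqrt3L/2$ for the other two. In all three cases the $1/L$ term is thus $5\sqrt3/96$ divided by this ratio, so its amplitude is the same on the three lattices.

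The surface term also gives the expected number $k_n$ of clusters in a square lattice box with $n\times n$ vertices:
$$k_n=\frac{3\sqrt3-5}2\,n^2+\frac{3\sqrt6-6}2\,n+o(n).\tag{5.11}$$

To see this, insert the edges across a straight cut one at a time, in order. An edge lowers the cluster count by one if it is open and its ends are not yet connected. Critical clusters are finite [15], so the probability of this event tends to a constant $\sigma$ far from the boundary and from other cuts. It follows that
$$2K_L^{\rm sq}-K_{2L}^{\rm sq}\to\sigma,\qquad4k_n-k_{2n}=4n\sigma+o(n).$$
The first relation and (5.10) give $\sigma=(3\sqrt6-6)/4$. Divide the second by $4n^2$ and sum over $n,2n,4n,\dots$. Since $k_n=nK_n^{\rm sq}+O(n)$ identifies the limit of $k_n/n^2$, we obtain (5.11).

## 6 Conclusion

We have computed the critical mean cluster number on free strips of every width for the square, triangular and honeycomb lattices. Formulas (4.5) and (5.3) also cover the anisotropic and inhomogeneous strips generated by (3.3).

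The method gives no information away from the critical point. It also stops at the mean. The variance requires a second derivative of (4.3), in which $\partial_\lambda\Psi_\lambda$ no longer cancels. It would be interesting to know whether the variance can nevertheless be expressed through the ensemble (5.2).

## Appendix A. Proof of (5.2) and (5.6)

Let $c(\zeta)=\cos(\frac13\arccos\zeta)$, so that $c(x_j)=\cos2z_j$. This function is analytic off $(-\infty,-1]$ and is $O(|\zeta|^{1/3})$ at infinity. On the cut, $\operatorname{Im}c(-t+\mathrm i0)=\pi\rho(t)$. If $F$ is rational, is $O(\zeta^{-2})$ at infinity and has no pole on the cut, contour deformation gives
$$\sum_{\text{poles of }F}\operatorname{Res}(Fc)=\int_1^\infty F(-t)\rho(t)\,dt.\tag{A.1}$$

Consider the functions $\sin2z\,\cos^k6z$ and $\sin4z\,\cos^k6z$ for $0\le k<L$. They are related to $\sin2m_1z,\dots,\sin2m_Nz$ by an invertible triangular matrix. Writing $\Delta$ for the Vandermonde determinant, we get
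$$\chi_N\propto\frac{\det\big[x_j^k\ \big|\ x_j^kc(x_j)\big]_{1\le j\le N,\ 0\le k<L}}{\Delta(c(x_1),\dots,c(x_N))}.$$

By continuity we may take the $x_j$ distinct. Multiply the matrix in the numerator on the left by
$$\Big[x_j^l\Big/\prod_{i\ne j}(x_j-x_i)\Big]_{0\le l<N,\ 1\le j\le N},$$
whose determinant is $\pm1/\Delta(x)$. The entries of the product are the divided differences of $\zeta^{k+l}$ and $\zeta^{k+l}c(\zeta)$.

The divided difference of $\zeta^{k+l}$ vanishes for $k+l<N-1$ and equals 1 for $k+l=N-1$. The determinant therefore reduces, up to sign, to the block of divided differences of $\zeta^{k+l}c(\zeta)$ with $k,l<L$. By (A.1) its entries are
$$(-1)^{k+l}\int_1^\infty\frac{t^{k+l}\rho(t)\,dt}{\prod_j(t+x_j)}.$$
Andréief's identity turns this determinant into the integral in (5.2). The prefactor comes from
$$\frac{x_i-x_j}{c(x_i)-c(x_j)}=\prod_\pm\big(1+2\cos2(z_i\pm z_j)\big).$$

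For the square lattice, (A.1) shows that $(-1)^k\mu_k$ is the coefficient of $\zeta^{k+1}$ in $c(\zeta)$. We have
$$(1-\zeta^2)c''-\zeta c'+c/9=0,\qquad c(0)=\sqrt3/2,\qquad c'(0)=1/6.$$
Hence $a_k=6(6\sqrt3)^k\mu_k$ satisfies
$$a_0=1,\qquad a_1=3,\qquad a_{k+2}=\frac{12(3k+2)(3k+4)}{(k+2)(k+3)}\,a_k,$$
which is solved by (5.6).

## Appendix B. Proof of the expansion (5.8)

We use loop equations, in the manner of Johansson [16]. For the square lattice all $s_j$ equal $1/\sqrt2$. For the other two, $m$ of them equal 1 and the rest equal $s_1=1/2$.

Substitute $t=\cosh\tau=1+2y^2$, so that $t+x_j=2(y^2+s_j^2)$, and regard $\rho$ as a function of $y>0$. The density in (5.2) becomes proportional to
$$\prod_{i<k}(y_i^2-y_k^2)^2\prod_{i=1}^L\frac{y_i\,\rho(y_i)}{\prod_j(y_i^2+s_j^2)}.\tag{B.1}$$
Define
$$h(y)=\frac{y\rho'(y)}{\rho(y)}=\frac23\tanh\frac\tau2\coth\frac\tau3,\qquad f_s(y)=\frac s{y^2+s^2},\qquad P(s)=\frac2\pi\int_0^\infty hf_s\,dy.\tag{B.2}$$
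We have $0<h\le1$, $h(0)=1$, $h(\infty)=2/3$ and $h'\in L^1$.

The function $\psi=\pi^{-1}\sum_jf_{s_j}$ has integral $L$ over $(0,\infty)$. Put
$$D[f]=\sum_if(y_i)-\int_0^\infty f\psi\,dy,\qquad\varepsilon(s)=2D[f_s]=2\sum_if_s(y_i)-\sum_j\frac1{s+s_j}.$$
Finally let $d(s)=\mathbb E\varepsilon(s)+P(s)/(2s)$. Then (5.8) is equivalent to
$$d(s_1)\sum_js_j\longrightarrow\frac5{72}.\tag{B.3}$$

### B.1 A priori bounds

*Means.* We claim that, uniformly in $L$,
$$|\mathbb ED[f]|\le\text{const}\cdot\|f'\|_{L^1}.\tag{B.4}$$
It suffices to bound $\mathbb E\#\{i:y_i\le Y\}-\int_0^Y\psi$ uniformly in $Y$.

On the chamber $y_1<\dots<y_L$, the density (B.1) is log-supermodular for any choice of $\rho$. Since $0<h\le1$, the function $\rho/y$ decreases and $y\rho$ increases. By the FKG inequality, the mean count lies between those of the two ensembles in which $\rho$ is replaced by $y$ and by $1/y$.

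These are the determinantal ensembles of the odd and even parts of the space
$$\Big\{Q(y)\Big/\prod_j|y+\mathrm is_j|\ :\ \deg Q<N\Big\}\subset L^2(\mathbb R).$$
The reproducing kernel of this space is
$$\frac{\sin(\Theta(y)-\Theta(y'))}{\pi(y-y')},\qquad\Theta(y)=\sum_j\arctan(y/s_j).$$
The two one-point densities are therefore $\psi(y)\mp\sin(2\Theta(y))/(2\pi y)$.

The integral of the second term over $(0,Y)$ is uniformly bounded. For $y<1/L$ use $\sin2\Theta=O(Ly)$, and for $y>L$ use $\sin2\Theta=O(L/y)$. In between, integrate by parts: there $1/(y\Theta')$ is bounded, and it has a bounded number of monotone pieces because it is rational of bounded degree. This proves (B.4).

*Fluctuations.* In the variable $\xi=sf_s(y)\in(0,1)$, which is a Möbius function of $y^2$, (B.1) is an orthogonal polynomial ensemble. Let $\Pi$ be its projection kernel. For a Lipschitz function $g$, the Christoffel–Darboux formula gives
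$$\operatorname{Var}\sum_ig(\xi_i)=\frac12\iint(g(\xi)-g(\xi'))^2\,\Pi(\xi,\xi')^2\le\operatorname{Lip}(g)^2,\tag{B.5}$$
because the recurrence coefficients of a measure on $(0,1)$ are at most 1. In particular $\operatorname{Var}\varepsilon(s)\le4/s^2$.

For bounded $f$ we also have $\operatorname{Var}D[f]\le L\|f\|_\infty^2$. Moreover, the inequality $\det(1+A)\le e^{\operatorname{tr}A}$, applied to $A=\Pi(e^{\kappa f}-1)\Pi$, gives
$$\mathbb E\,e^{\kappa(D[f]-\mathbb ED[f])}\le e^{O(L\kappa^2)}\qquad(|\kappa|\le1).$$
Deviations of $\varepsilon(s)$ larger than $L^{2/3}$ thus have probability at most $2e^{-\text{const}\cdot L^{1/3}}$. Combined with (B.5) and the deterministic bound $\varepsilon(s)=O(L)$, this yields
$$\mathbb E|\varepsilon(s)-\mathbb E\varepsilon(s)|^3=O(L^{2/3}).\tag{B.6}$$

These bounds are locally uniform in $s>0$. Applying (B.4) and (B.5) to $\partial_sf_s$ shows that $\mathbb E\varepsilon(s)$ and $\operatorname{Cov}(\varepsilon(s),\varepsilon(r))$ are locally equicontinuous. The same holds for $\mathbb ED[hf_s]$, by (B.4).

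### B.2 Loop equations

Define the operator
$$\mathcal Ag(s)=\sum_js_j\,\frac{g(s)-g(s_j)}{s^2-s_j^2}.$$
Take the divergence of the vector field $v(y_i)=y_i/(y_i^2+s^2)$ with respect to the density (B.1). With $R(s)=\sum_if_s(y_i)$, it equals
$$2R(s)^2-2\sum_j\frac{sR(s)-s_jR(s_j)}{s^2-s_j^2}+\sum_i\frac{h(y_i)}{y_i^2+s^2}=\frac{\varepsilon(s)^2}2-\mathcal A\varepsilon(s)+\sum_i\frac{h(y_i)}{y_i^2+s^2}.\tag{B.7}$$
For $v(y_i)=y_i$ the divergence is $\sum_js_j\varepsilon(s_j)+\sum_ih(y_i)$. Both divergences have mean zero. There are no boundary terms, since in each variable the density is $O(y^2)$ at zero and $O(y^{-7/3})$ at infinity.

For bounded $w$, partial fractions give
$$\int_0^\infty\frac{w\psi\,dy}{y^2+s^2}=\mathcal Ag_w(s),\qquad g_w(s)=-\frac1\pi\int_0^\infty\frac{w\,dy}{y^2+s^2}.\tag{B.8}$$
Since $g_h=-P/(2s)$, the two identities become
$$\mathcal Ad(s)=\tfrac12\mathbb E\,\varepsilon(s)^2+\tfrac1s\,\mathbb ED[hf_s],\qquad\sum_js_jd(s_j)=-\mathbb ED[h].\tag{B.9}$$

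We need to invert $\mathcal A$ modulo constants. For the square lattice this is immediate. For the other two lattices, write
$$\mathcal Ag(s)=\big(g(s)-g(\tfrac12)\big)\sum_j\frac{s_j}{s^2-s_j^2}+m\,\frac{g(\frac12)-g(1)}{s^2-1}.$$
The sum over $j$ has a single positive zero $s_*$, which tends to $1/\sqrt2$. Evaluating first at $s_*$, and then at a fixed $s\notin\{\frac12,\frac1{\sqrt2},1\}$, gives
$$g(1)-g(\tfrac12)=O\Big(\frac{|\mathcal Ag(s_*)|}L\Big),\qquad g(s)-g(\tfrac12)=O\Big(\frac{|\mathcal Ag(s)|+|\mathcal Ag(s_*)|}L\Big).\tag{B.10}$$

### B.3 Limiting means

By Section B.1, the right-hand sides of (B.9) are bounded. The first equation and (B.10) give $d(s)-d(s_1)\to0$, where equicontinuity takes care of the excluded points. The second equation then gives $d(s_1)\to0$. Hence
$$\mathbb ED[f_s]\to-\frac{P(s)}{4s}\qquad(s>0).\tag{B.11}$$

The function $P$ is bounded and analytic in $\operatorname{Re}s>0$, with boundary values $P(\mathrm iy)=h(y)+\mathrm i\tilde h(y)$. The even function $h$ is analytic at 0 and Hölder continuous on the compactified real line. It follows that $P(0)=1$, $P(\infty)=2/3$, and $\tilde h(y)/y$ is bounded and integrable.

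Poisson's formula for $(P-1)/s$ and $(P^2-1)/s$ reads
$$\frac2\pi\int_0^\infty f_s\,\frac{\tilde h}y\,dy=\frac{P(s)-1}s,\qquad\frac4\pi\int_0^\infty f_s\,\frac{h\tilde h}y\,dy=\frac{P(s)^2-1}s.\tag{B.12}$$
Multiplying by $s$ and letting $s\to\infty$ evaluates the same integrals without the factor $f_s$.

Consider the functional
$$\Lambda[f]=\frac{f(\infty)}6-\frac{f(0)}4-\frac1{2\pi}\int_0^\infty f\,\frac{\tilde h}y\,dy.$$
By (B.12) it vanishes on constants, so it is a bounded functional of $f'\in L^1$. Also by (B.12), $\Lambda[f_s]=-P(s)/(4s)$.

The derivatives $f_s'$ span a dense subspace of $L^1(0,\infty)$, by uniqueness of the Stieltjes transform. So (B.4) and (B.11) imply $\mathbb ED[f]\to\Lambda[f]$ whenever $f'\in L^1$. The second identity in (B.12) now gives
$$\mathbb ED[hf_s]\to-\frac{P(s)^2+1}{8s},\qquad\mathbb ED[h]\to\frac{(2/3)^2-1}8=-\frac5{72}.\tag{B.13}$$

### B.4 Limiting variance

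Let $V(s,r)=\operatorname{Cov}(\varepsilon(s),\varepsilon(r))$. Multiply (B.7) by $\varepsilon(r)-\mathbb E\varepsilon(r)$ and integrate by parts. With $w=2yf_r'(y)$ we obtain
$$\mathcal AV(\cdot,r)(s)=\operatorname{Cov}\Big(\tfrac12\varepsilon(s)^2+\tfrac1sD[hf_s],\ \varepsilon(r)\Big)+\mathbb E\sum_i\frac{w(y_i)}{y_i^2+s^2}.$$
The covariance on the right is $o(L)$, by (B.4)–(B.6) and the bound $\operatorname{Var}D[hf_s]=O(L)$. The last term is $\mathcal Ag_w(s)+O(1)$, by (B.4) and (B.8). Since $yf_r'=-\partial_r(rf_r)$, we find $g_w(s)=(s+r)^{-2}$.

By (B.10) and equicontinuity, every subsequential limit of $V(s,r)-(s+r)^{-2}$ is constant in $s$. The constant is zero because $|V(s,r)|\le4/(sr)$. Thus
$$\operatorname{Var}\varepsilon(s)\to\frac1{4s^2}.\tag{B.14}$$

Finally, insert (B.11), (B.13) and (B.14) in (B.9). Locally uniformly in $s$,
$$\mathcal Ad(s)\to\frac{P(s)^2+1}{8s^2}-\frac{P(s)^2+1}{8s^2}=0,\qquad\sum_js_jd(s_j)\to\frac5{72}.$$
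By (B.10), the first limit implies $d(s_j)-d(s_1)=o(1/L)$ for all $j$. The second limit then gives (B.3).

## Appendix C. Evaluation of $P$

For $0<z<\pi/6$, the definition (B.2) reads
$$P(\cos3z)=\frac{2\cos3z}{3\pi}\int_{-\infty}^\infty\frac{\sinh(\tau/2)\coth(\tau/3)}{\cosh\tau+\cos6z}\,d\tau.$$
The integrand changes sign under $\tau\to\tau+6\pi\mathrm i$. The integral is therefore $\pi\mathrm i$ times the sum of the residues in $0<\operatorname{Im}\tau<6\pi$.

The pole at $3\pi\mathrm i$ has residue $3\mathrm i/(1-\cos6z)$. The other six poles are at $\mathrm i\alpha$, where $\alpha=(2k+1)\pi\pm6z$ and $k=0,1,2$. Their residues are $\cot(\alpha/3)/(2\mathrm i\cos(\alpha/2))$. Summing them,
$$P(\cos3z)=\frac23\cot3z\left[\cot2z+\cot\Big(\frac\pi3-2z\Big)-\cot\Big(\frac\pi3+2z\Big)-\frac3{2\sin3z}\right].$$
At $z=\pi/12$ the bracket equals $2\sqrt3-3/\sqrt2$. At $z=\pi/9$ it equals $2\cot(2\pi/9)$, and $\sqrt3\cot(2\pi/9)=2/p-2p-3$. This proves (5.9).
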